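# Which singular integrals characterise the flag and product Hardy spaces?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Lee, Li and Wick characterised the flag Hardy space $H^1_F(\mathbb R^n\times\mathbb R^m)$ by square functions, maximal functions and one particular system of Riesz transforms. We determine all finite systems of smooth homogeneous flag singular integrals that characterise this space, and we do the same for the product Hardy space. The answer is a pointwise rank condition on the symbols. This is the two-parameter analogue of the theorem of Janson and Uchiyama. The norm equivalence persists for $p$ slightly below $1$.

## 1. Introduction

### Known results

Let $\psi^{(1)},\psi^{(2)}$ be Schwartz functions with spectra in $\{1/2\le|\cdot|\le2\}$ that satisfy Calderón's condition. The product space $H^p$ and the flag space $H^p_F$ on $\mathbb R^n\times\mathbb R^m$ are defined by the quasi-norm
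$$\Big\|\Big(\iint|\psi_{t,s}*f|^2\,\frac{dt\,ds}{ts}\Big)^{1/2}\Big\|_p .$$
In the product case $\psi_{t,s}=\psi^{(1)}_t\otimes\psi^{(2)}_s$. In the flag case $\psi^{(1)}$ lives on $\mathbb R^{n+m}$ and $\psi_{t,s}=\psi^{(1)}_t*_{\mathbb R^m}\psi^{(2)}_s$.

Let $R_{j,k}$ be the composition of the $j$-th Riesz transform on $\mathbb R^{n+m}$ and the $k$-th on $\mathbb R^m$, where index $0$ means the identity. Han, Lee, Li and Wick [HLLW] proved that, for $f\in L^1$,
$$\|f\|_{H^1_F}\approx\|S_Ff\|_1\approx\|M^*_\phi f\|_1\approx\|M^+_\phi f\|_1\approx\sum_{j=0}^{n+m}\sum_{k=0}^m\|R_{j,k}f\|_1.\tag{1.1}$$
Here $S_F$, $M_\phi^*$ and $M_\phi^+$ are the flag area, nontangential maximal and radial maximal functions.

Chen, Cowling, Lee, Li and Ottazzi [CCLLO] extended this to Heisenberg groups. The product analogue goes back to Gundy and Stein [GS], and was extended to stratified groups by Cowling, Fan, Li and Yan [CFLY]. These works use tensor products, or compositions, of two one-parameter systems.

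In one parameter the complete answer is known. A smooth homogeneous symbol $\theta$ with values in $\mathbb C^N$ characterises $H^1(\mathbb R^n)$ exactly when $\theta(\omega)$ and $\theta(-\omega)$ are always linearly independent. Necessity is due to Janson [J] and sufficiency to Uchiyama [U1], who also treated $p$ near $1$ [U2]. I know of no earlier two-parameter version. Iteration does not give one: the span of a symbol over one frequency variable can be all of $\mathbb C^N$, and then freezing that variable leaves no constraint.

### New results

Write $\zeta=(\xi,\eta)\in\mathbb R^n\times\mathbb R^m$. We say that a Fourier multiplier $T$ *characterises* a Hardy space $\mathsf H$ if, for $f\in L^1$, we have $f\in\mathsf H\iff Tf\in L^1$, with $\|f\|_{\mathsf H}\approx\|Tf\|_1$.

**Theorem A (flag).** Let $\theta:S^{n+m-1}\times S^{m-1}\to\mathbb C^N$ be smooth, and let $T_\theta$ have symbol $\theta(\zeta/|\zeta|,\eta/|\eta|)$. Then $T_\theta$ characterises $H^1_F$ if and only if both of the following hold for all $\nu\in S^{m-1}$.

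1. For each unit vector $\omega=(\xi,t\nu)$ with $t>0$, the vectors $\theta(\omega,\nu)$ and $\theta(-\omega,-\nu)$ are linearly independent.
2. For each unit vector $\omega=(\xi,0)$, the four vectors $\theta(\pm\omega,\pm\nu)$ are linearly independent.

Thus the last term of (1.1) can be replaced by $\|T_\theta f\|_1$ for exactly these $\theta$.

**Theorem B (product).** Let $\theta:S^{n-1}\times S^{m-1}\to\mathbb C^N$ be smooth, and let $T_\theta$ have symbol $\theta(\xi/|\xi|,\eta/|\eta|)$. Then $T_\theta$ characterises $H^1$ if and only if the four vectors $\theta(\pm\omega,\pm\nu)$ are linearly independent for all $(\omega,\nu)$.

Both theorems rest on the following result.

**Theorem C.** Let $J_1,J_2$ be smooth complex $N\times N$ matrix functions of $(\xi/|\xi|,\eta/|\eta|)$. Suppose that $J_1$ is odd in $\xi$ and even in $\eta$, and that $J_2$ is even in $\xi$ and odd in $\eta$. If $F\in L^1(\mathbb R^n\times\mathbb R^m;\mathbb C^N)$ and $\hat F=J_1\hat F=J_2\hat F$, then $\|F\|_{H^1}\le C\|F\|_1$.

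**Corollary D.**

- (a) A subfamily of the $R_{j,k}$ characterises $H^1_F$ if and only if it contains every $R_{j,k}$ with $0\le j\le n$ and $0\le k\le m$.
- (b) Almost every choice of $\lfloor(n+m)/2\rfloor+3$ complex linear combinations of the $R_{j,k}$ characterises $H^1_F$.
- (c) The Fefferman–Stein decomposition $\mathrm{BMO}_F=\sum_iT_{\theta_i}^{\,t}L^\infty$ holds if and only if $\theta$ satisfies the conditions of Theorem A. The same holds for product BMO and Theorem B.

For comparison, (1.1) uses $(n+m+1)(m+1)$ operators. In the arXiv text of [HLLW], the sums in the statement start at $j=k=1$, with $\|f\|_1$ added, while the proof also uses $j=0$ and $k=0$. Part (a) shows that the statement must be read as in (1.1).

**Theorem E.** If $\theta$ satisfies the conditions of Theorem A, there is $p_0<1$ such that $\|f\|_{H^p_F}\approx\|T_\theta f\|_p$ for $p_0<p\le1$ and $f\in L^2\cap H^p_F$. The same holds for $H^p$ under the condition of Theorem B.

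### Standard facts and conventions

We use the following facts; see [CF] and [HL].

- The product $H^1$ norm is equivalent to the norm of any dyadic square function built from Schwartz functions with annular spectra, provided the Fourier transforms of their dyadic dilates have no common zero off the origin.
- In both settings, $T_a$ is bounded on the Hardy space, and from it to $L^p$, for smooth scalar $a$ and $0<p\le1$.

A function is *nice* if it is integrable and has compact spectrum avoiding $\{\xi=0\}\cup\{\eta=0\}$; in the flag case it need only avoid $\{\eta=0\}$. Let $\hat k_T=\chi(\cdot/T)-\chi(T\cdot)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. Then $\|k_T\|_1\lesssim1$. Convolving with such a kernel in each parameter and using Fatou's lemma, we see that the lower bounds in Theorems A–C need only be proved for nice functions.

We write $\mathcal M$ for the Hardy–Littlewood maximal operator and $\mathcal M_qg=(\mathcal M|g|^q)^{1/q}$, which is bounded on $L^1$ for $q<1$. In a real Hilbert space, $\Pi_L$ is the orthogonal projection onto $L^\perp$, and $\Pi_u=\Pi_{\mathbb Ru}$. On $\mathbb R^l\otimes H$, the operator $\Pi_u$ with $u\in\mathbb R^l$ acts on the first factor.

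**Plan.** As in Janson's martingale theorem, the starting point is that the norm fails to be strictly convex only along rays. If $\|F\|_1\ll\|F\|_{H^1}$, the array $D(y)$ of Littlewood–Paley pieces of $F(\cdot,y)$ is therefore nearly a rank-one tensor (Section 4). Section 3 shows that $D$ is nearly constant wherever it is close to a *linear space* of rank-one tensors. We use two kinds of such spaces, $u\otimes H$ and $\mathbb R^N\otimes g$. Section 5 finds a critical radius at which the second kind applies and below which the first applies, and derives a contradiction.

## 2. Tools in one variable

Work in $\mathbb R^d$, where $d$ will be $n$ or $m$. Put $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\beta=4(d+1)$. In Sections 2–5, a subscript $k$ on a kernel denotes the dilate $2^{kd}(\cdot)(2^kz)$.

Let $\varphi$ be the convolution of $\langle\cdot\rangle^{-5\beta}$ with an even nonnegative Schwartz function of compact spectrum, normalised so that $\int\varphi=1$. Then $\varphi\approx\langle\cdot\rangle^{-5\beta}$. The probability density $\Phi=\varphi_0*\varphi_1*\cdots$ has compact spectrum and a finite moment of order $4\beta$, and
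$$\Phi_k=\varphi_k*\Phi_{k+1},\qquad \Phi\lesssim\langle\cdot\rangle^{-4\beta}.$$
Moreover $\hat\Phi$ is $C^\infty$ off the origin, because $|\partial^\gamma\hat\varphi(\eta)|\lesssim|\eta|^{1-|\gamma|}$ near $0$ for $\gamma\ne0$.

Choose a real even Schwartz function $\psi$ with $\sum_{k\in\mathbb Z}\hat\psi_k^2=1$ off $0$, whose spectrum is an annulus inside a ball on which $\hat\Phi\neq0$. Set $\hat\Psi=\hat\psi/\hat\Phi_1$ and $\hat\Theta=(1-\sum_{k\ge0}\hat\psi_k^2)/\hat\Phi_1$. Then $\Psi$ is Schwartz and $|\Theta|+|\nabla\Theta|\lesssim\langle\cdot\rangle^{-4\beta}$.

Let $G$ be an integrable function with compact spectrum and values in a real Hilbert space. Put $U_k=\Phi_k*G$ and $\Delta_kG=\psi_k*U_{k+1}$, so that
$$G=\Theta*U_1+\sum_{k\ge0}\Psi_k*\Delta_kG.$$
Let $Q_k(y)$ be the dyadic cube of side $2^{-k}$ containing $y$, and define
$$G^*(y)=\sup_{k\ge0,\,z}\frac{|U_k(y+2^{-k}z)|}{\langle z\rangle^\beta},\qquad SG(y)=\Big(\sum_{k\ge0}\sup_{Q_k(y)}|\Delta_kG|^2\Big)^{1/2},\qquad G^\flat(y)=\int_{Q_0(y)}|U_1|.$$
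Then $|G|\le G^*\lesssim\mathcal MG$. In this section $w$ is either $1$ or $\langle\cdot\rangle^{-d-1}$.

**Lemma 1.** Uniformly for $1/2\le p\le1$,
$$\int(G^*)^pw\lesssim\int(G^\flat+SG)^pw,\qquad\int|G-\Theta*U_1|^pw\lesssim\int(SG)^pw .$$

*Proof.* For $Q=Q_k(y)$, let $s_Q$ be $SG(y)$ with the sum truncated at $k$. Fix $l\in\mathbb Z$ and consider the cubes with $2^l<s_Q\le2^{l+1}$. The maximal ones, $R$, are disjoint and lie in $\{SG>2^l\}$. Let $G_{l,R}$ be the sum of $\Psi_k*(1_Q\Delta_kG)$ over these cubes $Q\subset R$.

Plancherel's theorem gives $\|G_{l,R}^*\|_2\lesssim\|G_{l,R}\|_2\lesssim2^l|R|^{1/2}$. Also $(\Psi_k)^*(y)\lesssim2^{kd}\langle2^ky\rangle^{-\beta}$, because $\Phi_i*\Psi_k=0$ for $i<k-C$. Hence, off $3R$,
$$G_{l,R}^*(y)\lesssim2^l\big(\ell(R)/|y-y_R|\big)^\beta,$$
where $y_R$ is the centre of $R$. Since $\beta p\ge2d+2$, we obtain $\int(G_{l,R}^*)^pw\lesssim2^{lp}w(R)$. Now sum over $R$ and $l$.

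For the remaining term, use $(\Theta*(1_QU_1))^*\lesssim\langle\cdot-y_Q\rangle^{-\beta}\int_Q|U_1|$ and sum the $p$-th powers over the unit cubes $Q$. ∎

Let $X_0$ have density $w$, let $Z_0,Z_1,\dots$ be independent with density $\varphi$, and put $X_{k+1}=X_k+2^{-k}Z_k$. The underlying measure $\mathbb P$ is $\sigma$-finite, and is a probability once $X_0$ is fixed. Let $\mathbb E_k$ be conditional expectation given $\mathcal F_k=\sigma(X_0,\dots,X_k)$. Then $M_k=U_k(X_k)$ is a bounded martingale, and the density of $X_k$ is comparable to $w$, uniformly in $k$.

**Lemma 2.** Let $O=\{G^*>\lambda\}$. Put $e_k=0$ if $Q_k(X_k)\subset O$, and $e_k=1$ otherwise. If $e_k=1$, then $|M_k|\le\mathbb E_k|M_{k+1}|\lesssim\lambda$. Moreover,
$$\mathbb E\sum_{k\ge0}e_k(1-e_{k+1})(\lambda+|M_{k+1}|)\lesssim\lambda\,w(O).$$

*Proof.* If $e_k=1$, then $|M_{k+1}|\lesssim\lambda\langle Z_k\rangle^\beta$. This gives the first claim.

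Let $Q$ range over the maximal dyadic cubes of side at most $1$ contained in $O$. If $e_k(1-e_{k+1})=1$, then $X_{k+1}$ lies in such a $Q$ with $\ell(Q)\ge2^{-k-1}$, and either $\ell(Q)=2^{-k-1}$ or $X_k\notin Q$. Given $Z_k=z$, this confines $X_{k+1}$ to a subset of $Q$ of measure $\lesssim|Q|\langle z\rangle2^{-k}/\ell(Q)$. Its conditional density there is $\lesssim\langle z\rangle^{d+1}\inf_Qw$. Integrate against $\lambda\langle z\rangle^\beta\varphi(z)\,dz$, and sum over $k$ and $Q$. ∎

**Lemma 3.** If $V$ is an integrable random vector and $\mathbb EV=|\mathbb EV|u$ with $|u|=1$, then
$$(\mathbb E|\Pi_uV|)^2\le2\,(\mathbb E|V|-|\mathbb EV|)\,\mathbb E|V|.$$

*Proof.* Write $|\Pi_uV|^2=(|V|-u\cdot V)(|V|+u\cdot V)$ and apply Cauchy–Schwarz. ∎

## 3. A local theorem in the second variable

We begin the proof of Theorem C. Replace $F$ by $(\operatorname{Re}F,\operatorname{Im}F)$ and rename $2N$ as $N$. Then $F$ is $\mathbb R^N$-valued, $N\geq 2$, and
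$$\hat F=iA_1\hat F=iA_2\hat F,\qquad A_l=\begin{pmatrix}\operatorname{Im}J_l&\operatorname{Re}J_l\\-\operatorname{Re}J_l&\operatorname{Im}J_l\end{pmatrix}.\tag{3.1}$$
This holds because odd imaginary symbols preserve real functions. The real matrices $A_l$ have the same parities as the $J_l$.

Using $\varphi$ and $\psi$ in dimension $n$, define the real Hilbert spaces
$$H_0=L^2(\mathbb R^n,\varphi^2dz),\qquad H=\ell^2(H_0),\qquad\mathcal H=\mathbb R^N\otimes H .$$
Translations on $H_0$ have polynomially growing norms, so convolution with a Schwartz function is bounded on $H_0$.

Fix a real even $\chi_0\in C_c^\infty(\mathbb R^n\setminus0)$ equal to $1$ on $\operatorname{supp}\hat\psi$. Let $\mathcal A_1(\eta)$ and $\mathcal A_2(\eta)$ act on each $\ell^2$-coordinate of $\mathcal H$ as the Fourier multipliers $i\chi_0A_1(\cdot,\eta)$ and $\chi_0A_2(\cdot,\eta)$. By parity these are *real* operators. They are smooth and homogeneous of degree $0$ in $\eta$.

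Call $D:\mathbb R^m\to\mathcal H$ *admissible* if it is integrable, has compact spectrum in $\mathbb R^m\setminus0$, and satisfies
$$\hat D=\mathcal A_1\hat D=i\mathcal A_2\hat D.$$
This class is invariant under translations and dilations. A *rank-one subspace* is a closed subspace $L\subset\mathcal H$ all of whose elements have the form $u\otimes g$.

For the rest of this section, $D$ is admissible, $L$ is a rank-one subspace, and $G=\Pi_LD$. We use Section 2 with $d=m$ and $w=\langle\cdot\rangle^{-m-1}$. Constants are independent of $D$ and $L$.

**Lemma 4.** For every unit vector $e\in L^\perp$,
$$\sup_{Q_k(y)}|\Delta_kD|\lesssim\varphi_k*|\Pi_eU_{k+1}|(y).$$

*Proof.* Let $|u|=1$. The map $g\mapsto u\cdot(I-\mathcal A_1(\eta))(u\otimes g)$ has symbol $1-ib$, where $b=\chi_0\,u\cdot A_1(\cdot,\eta)u$ is real. The functions $(1-ib)^{-1}-1$ form a bounded set in $C_c^\infty$. Hence $|u\otimes g|\lesssim|(I-\mathcal A_1)(u\otimes g)|$, and therefore
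$$|v|\lesssim|(I-\mathcal A_1)v|+|\Pi_Lv|\qquad(v\in\mathcal H).\tag{3.2}$$

Let $\Pi'=\Pi_{L\oplus\mathbb Re}$. On the complexification of $\mathcal H$, put
$$\mathcal S(\eta)v=\big((I-\mathcal A_1)v,\ (I-i\mathcal A_2)v,\ \Pi'v\big).$$
We claim that $|v|\lesssim|\mathcal Sv|$. Multiply $v=v_1+iv_2$ by a unimodular scalar so that $v_1\perp e$. Then $\Pi'v_1=\Pi_Lv_1$, so (3.2) bounds $v_1$. The imaginary part of $(I-i\mathcal A_2)v$ is $v_2-\mathcal A_2v_1$, which then bounds $v_2$.

Thus $(\mathcal S^*\mathcal S)^{-1}$ is smooth and homogeneous in $\eta$, with bounds uniform in $L$ and $e$. Admissibility gives $\hat D=(\mathcal S^*\mathcal S)^{-1}\Pi'\hat D$. So $\Delta_kD=K_k*\Pi_eU_{k+1}$, where $\hat K=\hat\psi\,(\mathcal S^*\mathcal S)^{-1}$. The operator-valued kernel $K$ is uniformly Schwartz, so $\|K\|\lesssim\varphi$. Finally, $\varphi$ changes by a bounded factor under bounded translations. ∎

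**Proposition 5.** There is $p_*\in(1/2,1)$ such that, uniformly for $p_*\le p\le1$,
$$\int\big((G^*)^p+(SD)^p\big)w\lesssim\int|G|^pw.$$

*Proof.* By Lemma 4 we may assume that $G\not\equiv0$, so that $G^*>0$ everywhere. Put
$$a_k=\varphi_k*|U_{k+1}|-|U_k|\ge0,\qquad a=|U_0|+\sum_{k\ge0}a_k.$$
Apply Lemma 4 with $U_k(y)=|U_k(y)|e$, and then Lemma 3. This gives $\sup_{Q_k(y)}|\Delta_kD|^2\lesssim a_k(y)G^*(y)$. Also $G^\flat\lesssim\varphi*|U_1|\lesssim\min(a,G^*)$. Hence
$$(G^\flat+SD)^2\lesssim a\,G^*.\tag{3.3}$$

With $e_k$ as in Lemma 2, summation by parts gives
$$\mathbb E\,e_0|M_0|+\sum_{k<l}\mathbb E\,e_ka_k(X_k)=\mathbb E\,e_l|M_l|+\sum_{k<l}\mathbb E\,(e_k-e_{k+1})|M_{k+1}|.$$
We have $e_k=1$ when $X_k\notin O$. The set $O$ is open, and $U_l\to G$ boundedly. Letting $l\to\infty$ and using Lemma 2, we get
$$\int_{G^*\le\lambda}a\,w\lesssim\int_{G^*\le\lambda}|G|w+\lambda\,w(G^*>\lambda).$$

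Let $1/2\le p<1$. As in Gehring's lemma, multiply by $(1-p)\lambda^{p-2}$ and integrate in $\lambda$. With $I=\int(G^*)^pw<\infty$, this yields
$$I':=\int a\,(G^*)^{p-1}w\lesssim\int|G|^pw+(1-p)I .$$
Since $SG\le SD$, Lemma 1, (3.3) and Hölder's inequality give
$$I\lesssim\int(G^\flat+SD)^pw\lesssim(I')^{p/2}I^{1-p/2}.$$
So $I$ and $\int(SD)^pw$ are both $\lesssim I'$. For $p$ near $1$ the term $(1-p)I$ is absorbed. The case $p=1$ follows by letting $p\uparrow1$. ∎

From now until the end of Section 5, fix $p=p_*$ and $q\in(p,1)$, and put
$$\operatorname{osc}(B)=\inf_{c\in\mathcal H}\operatorname{avg}_B|D-c|^p .$$

**Corollary 6.**

- (a) $\int(\sum_{k\in\mathbb Z}|\Delta_kD|^2)^{1/2}\lesssim\int|D|$.
- (b) For all $K,\delta>0$ there are $R\ge1$ and $\kappa>0$ with the following property. If $s,\Lambda>0$,
$$\mathcal M_qD(y)\le K\Lambda\quad\text{and}\quad\operatorname{avg}_{B(y,Rs)}\min(1,|\Pi_LD|/\Lambda)\le\kappa,$$
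then $\operatorname{osc}(B(y,s))\le\delta\Lambda^p$.

*Proof.* (a) Apply Proposition 5 with exponent $1$ and $L=0$ to $D(2^l\cdot)$, and let $l\to\infty$.

(b) By invariance, take $y=0$, $\Lambda=1$, and $s$ equal to a small number of our choice. The hypothesis gives $\int|D|^qw\lesssim K^q$. On the unit ball we have $|\nabla\Theta*\Phi_1*D|\lesssim\inf_{B(0,1)}D^*$. Lemma 1 and Proposition 5, used for both $L$ and $0$, now give
$$\operatorname{osc}(B(0,s))\lesssim s^{-m}\int|\Pi_LD|^pw+s^pK^p .$$
Fix $s$ so that the last term is small. Next,
$$\int\min(1,|\Pi_LD|)\,w\lesssim(Rs)^{-1}+\kappa(Rs)^m,$$
which is as small as we wish if we choose first $R$ and then $\kappa$. Since $\Pi_LD$ is bounded in $L^q(w)$ and $q>p$, Hölder's inequality makes $\int|\Pi_LD|^pw$ small too. ∎

## 4. Martingales in the first variable

Let $F(x,y)$ be a nice solution of (3.1). After a dilation in $x$, assume that $\Phi_j*_xF=0$ for $j\le1$. Use the chain $X_j$ with $d=n$ and $w=1$. For each $y$,
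$$M_j(y)=(\Phi_j*_xF)(X_j,y)$$
is a martingale with $M_0=0$. For each path, $M_j(\cdot)$ is continuous and integrable on $\mathbb R^m$.

Let $h(z)=\psi(\cdot-z)/\varphi(z)\in H_0$. Then $|h|\lesssim1$ and $\int h\varphi=0$. For a martingale $V$ in $\mathbb R^l$, put
$$D_j[V]=\mathbb E_j\big[V_{j+1}\otimes h(Z_j)\big].$$
Define $D_j(y)=D_j[M(y)]$ and $D(y)=(D_j(y))_{j\ge0}\in\mathcal H$. Explicitly,
$$D_j(y)(z)=(\Delta_j^xF)(X_j+2^{-j}z,y).$$
Only finitely many $D_j$ are nonzero. By (3.1) and homogeneity, **$D$ is admissible for every path**.

For each $y$, set
$$a_j=\mathbb E_j|M_{j+1}|-|M_j|,\qquad A=\sum_ja_j,\qquad\mu_j=\max_{i\le j}\mathbb E_i|M_{i+1}|,\qquad\mu=\sup_j\mu_j,$$
$$\Gamma=\sum_j|D_j|^2/\mu_j,\qquad Y=\mu+\Gamma,$$
with $\mu_{-1}=0$ and $0/0=0$. Then
$$\int\mathbb EA\,dy\le\|F\|_1,\qquad|D|^2\le\mu\Gamma\le Y^2,\qquad\sum_{j:\,\mu_j\le t}|D_j|^2\le t\,\Gamma.\tag{4.1}$$

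**Lemma 7.** We have
$$\int\mathbb EY\,dy\lesssim\int\|F(\cdot,y)^*\|_1\,dy\lesssim\|F\|_{H^1}\lesssim\int\mathbb E|D|\,dy.$$

*Proof.* Lemma 2 gives $\mathbb P(\mu>C\lambda)\lesssim|\{F(\cdot,y)^*>\lambda\}|$, which bounds $\mathbb E\mu$.

To bound $\Gamma$ we adapt Garsia's proof of Davis's inequality. Apply Lemma 3, conditionally on $\mathcal F_j$, to $V=(M_{j+1},\mu_j)\in\mathbb R^{N+1}$. Since $|M_j|\le\mu_j$, we have $|\Pi_uV|^2\ge|M_{j+1}-M_j|^2/2$ and $\mathbb E_j|V|\le2\mu_j$. Therefore
$$|D_j|^2/\mu_j\lesssim\mathbb E_j|(M_{j+1},\mu_{j+1})|-|(M_j,\mu_j)|.$$
Summing gives $\mathbb E\Gamma\lesssim\mathbb E\mu$. This proves the first inequality.

Lemma 1 and the standard Peetre square function estimate give $\|F(\cdot,y)^*\|_1\lesssim\|F(\cdot,y)\|_{H^1(\mathbb R^n)}$. The identity and the Riesz transforms in $x$ map product $H^1$ to $L^1$, so the second inequality follows.

For the third, the value $D_j(y)(0)=\int\check\chi_0\,D_j(y)$ is a bounded functional of $D_j(y)$. Corollary 6(a) therefore gives
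$$\int\mathbb E\Big(\sum_{j,k}|\Delta_j^x\Delta_k^yF(X_j,y)|^2\Big)^{1/2}dy\lesssim\int\mathbb E|D|\,dy .$$
The limit $X_\infty$ has Lebesgue distribution. Given $X_\infty=x$, the variable $X_j$ has density $\Phi_j(\cdot-x)$. By Minkowski's inequality, the left side is at least
$$\Big\|\Big(\sum_{j,k}|\Phi_j*_x\Delta^x_j\Delta^y_kF|^2\Big)^{1/2}\Big\|_1\approx\|F\|_{H^1}.\qquad∎$$

The next lemma says that a martingale whose $L^1$ norm grows little stays near a ray at most levels $\Lambda$. The bound does not involve the size of the martingale itself.

**Lemma 8.** Let $\tau$ be a stopping time, and let $(V_j)_{j\ge\tau}$ be a bounded $\mathbb R^l$-valued martingale on $\{\tau<\infty\}$. Put
$$b_j=\mathbb E_j|V_{j+1}|-|V_j|,\qquad v_j=\max_{\tau\le i\le j}\mathbb E_i|V_{i+1}|.$$
Let $0<\sigma<1\le K$. There is a set of pairs $(\text{path},\Lambda)$, of $\mathbb P\times d\Lambda$-measure at most $C(K,\sigma)\,\mathbb E\sum_{j\ge\tau}b_j$, outside which the following holds. If $\tau<\infty$, $\sup_jv_j\le K\Lambda$ and $\sum_{j\ge\tau}|D_j[V]|^2\le K^2\Lambda^2$, then some unit vector $u$ satisfies
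$$\sup_{j\ge\tau}\big|V_j-|V_j|u\big|\le2\sigma\Lambda,\qquad\sum_{j:\,v_j>\sigma\Lambda}|\Pi_uD_j[V]|^2\le\sigma^2\Lambda^2 .$$

*Proof.* Let $\tau_1$ and $\tau_2$ be the first times at which $v_j>\sigma\Lambda$ and $v_j>K\Lambda$ respectively. If $\tau_1=\infty$, any $u$ works. Otherwise choose an $\mathcal F_{\tau_1}$-measurable unit vector $u$ with $V_{\tau_1}=|V_{\tau_1}|u$.

Put $E(\Lambda)=\mathbb E\sum_{\tau_1\le j<\tau_2}b_j$. The range of summation is $\sigma\Lambda<v_j\le K\Lambda$, so
$$\int_0^\infty E(\Lambda)\frac{d\Lambda}\Lambda=\log(K/\sigma)\;\mathbb E\sum_{j\ge\tau}b_j.\tag{4.2}$$

Let $f(v)=|v|-u\cdot v$. Let $\tilde V=V+T\Lambda u$, with $T$ large, and define $\tilde b_j$ from $\tilde V$ as $b_j$ was defined from $V$. Between $\tau_1$ and $\tau_2$, the processes $f(V_j)$ and $f(\tilde V_j)$ are nonnegative submartingales starting at $0$, with compensator increments $b_j$ and $\tilde b_j$. Since $f(\tilde V_j)\le f(V_j)$, we get $\mathbb E\sum_{\tau_1\le j<\tau_2}\tilde b_j\le E(\Lambda)$.

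Take as exceptional set the one where
$$\sup_{\tau_1\le j\le\tau_2}f(V_j)+\sum_{\tau_1\le j<\tau_2}\tilde b_j>\delta\Lambda .$$
By the inequalities of Doob and Markov, its measure is at most $4/\delta$ times (4.2).

Outside this set, the hypotheses give $\tau_2=\infty$. For $j\ge\tau_1$ we have $\big|V_j-|V_j|u\big|^2=2|V_j|f(V_j)\le2K\delta\Lambda^2$. For $j<\tau_1$ we have $|V_j|\le\sigma\Lambda$.

The direction $\tilde u_j$ of $\tilde V_j$ is within $2K/T$ of $u$. For $j\ge\tau_1$ we have $D_j[V]=D_j[\tilde V]$, so Lemma 3 gives $|\Pi_{\tilde u_j}D_j[V]|^2\lesssim(K+T)\Lambda\tilde b_j$. Hence
$$\sum_{j\ge\tau_1}|\Pi_uD_j[V]|^2\lesssim\big((K+T)\delta+K^4/T^2\big)\Lambda^2.$$
Choose $T$ large and then $\delta$ small. ∎

## 5. Proof of Theorem C

Suppose that the theorem fails. Then there is a sequence of nice solutions of (3.1) with $\|F\|_1/\|F\|_{H^1}\to0$. We suppress its index; all limits and $o(1)$ terms refer to this sequence. Dilate as in Section 4 and normalise so that $\int\mathbb E|D|\,dy=1$. By Lemma 7,
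$$\|F\|_1\to0,\qquad \int\mathbb EY\,dy\lesssim1,\qquad\int\|F(\cdot,y)^*\|_1\,dy\lesssim1 .$$

Give the triples $(\text{path},y,\Lambda)$ the measure $\mathbf m=\mathbb P\times dy\times d\Lambda$. Its restriction $\mathbf P$ to $\{0<\Lambda<|D(y)|\}$ is a probability measure. All maximal functions below act in $y$. Since $\mathcal M_q$ is bounded on $L^1$,
$$\mathbf P\big(\mathcal M_qY(y)>K\Lambda\big)\lesssim1/K.\tag{5.1}$$

### Step 1. Each martingale follows a ray

There are numbers $\rho\to\infty$ and sets $\mathcal B$ with $\mathbf m(\mathcal B)\to0$ such that the following holds off $\mathcal B$. For some unit vector $u(y)$, which also depends on the path and on $\Lambda$,
$$Y\le\rho\Lambda,\qquad A+|\Pi_{u(y)}D|+\sup_j\big|M_j-|M_j|u(y)\big|\le\rho^{-6}\Lambda.\tag{5.2}$$

To see this, fix $\rho$ and apply Lemma 8 to $M(y)$, with $\tau=0$, $K=\rho$ and $\sigma$ small in terms of $\rho$. By (4.1), the indices with $\mu_j\le\sigma\Lambda$ contribute at most $\sigma\rho\Lambda^2$ to $|D|^2$. So (5.2) fails on a set of measure at most $C/\rho+C(\rho)\|F\|_1$. Now let $\rho\to\infty$ slowly enough.

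For a fixed path and $\Lambda$, call $y'$ *good* if $(\text{path},y',\Lambda)\notin\mathcal B$. By the weak $(1,1)$ inequality,
$$\mathcal M1_{\mathcal B}(y)\to0\quad\text{in }\mathbf P\text{-probability}.\tag{5.3}$$

### Step 2. An early time and a critical radius

For given $\lambda$ and $y$, define $e_j$ as in Lemma 2 with $G=F(\cdot,y)$. Let $\tau=\tau(\lambda,y)$ be the first $j$ such that $e_j=0$ or $\mathcal M_q\mu_j(y)>\lambda$. By Lemma 2 and $M_0=0$,
$$c(\lambda):=\int\mathbb E\big[(\lambda+|M_\tau(y)|)1_{\tau<\infty}\big]dy\lesssim\lambda\int\Big(|\{F(\cdot,y)^*>\lambda\}|+\mathbb P(\mathcal M_q\mu(y)>\lambda)\Big)dy.$$
Thus $\int_0^\infty c(\lambda)\,d\lambda/\lambda\lesssim1$. Averaging over $\lambda_0\in[1,\rho)$, we find a grid $\mathcal L=\{\rho^i\lambda_0:i\in\mathbb Z\}$ with
$$\sum_{\lambda\in\mathcal L}c(\lambda)\lesssim1/\log\rho\to0.\tag{5.4}$$

To each $\Lambda$ attach the unique $\lambda\in\mathcal L$ with $\rho\lambda\le\Lambda<\rho^2\lambda$, and put $\tau=\tau(\lambda,y)$. If $y$ is good and $|D(y)|>\Lambda$, then $\mu(y)>\Lambda/\rho\ge\lambda$. So $\mathbf P(\tau<\infty)\to1$, and we work on this event. By construction,
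$$\mu_{\tau-1}(y)\le\mathcal M_q\mu_{\tau-1}(y)\le\Lambda/\rho.\tag{5.5}$$

Keeping $\tau=\tau(\lambda,y)$ fixed as $y'$ varies, define
$$\pi(y')=\frac{M_\tau(y')}{\max(|M_\tau(y')|,\rho^{-3}\lambda)},\qquad\operatorname{dev}(s)=\min_{|u|=1}\operatorname{avg}_{B(y,s)}\operatorname{dist}(\pi,\{u,-u\}).$$
By (5.2), if $y'$ is good and $|\pi(y')|\ge1/2$, then
$$\big|\pi(y')/|\pi(y')|-u(y')\big|\le2/\rho.\tag{5.6}$$

The function $\operatorname{dev}$ is continuous and tends to $1$ as $s\to\infty$. If $|\pi(y)|=1$, it tends to $0$ as $s\to0$. In that case let $r$ be the least radius with
$$\operatorname{dev}(r)=\kappa'.$$
Here $\kappa'\in(0,1/4)$ is a constant that will be fixed in Step 4. If $|\pi(y)|<1$, put $r=1$. For fixed $\lambda$ and $y$, the radius $r$ is $\mathcal F_\tau$-measurable.

### Step 3. $D$ is nearly constant at the critical radius

Fix $R\ge0$. Let $z$ be independent and uniform in the unit ball, and put $y'=y+Rrz$. Let $g\in H$ be a component of $D(y)\in H^N$ of largest norm, and let $L_y=\mathbb R^N\otimes g$. We claim that, in probability,
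$$1_{|\pi(y')|<1}\,|D(y')|/\Lambda\to0,\tag{5.7}$$
$$|\Pi_{L_y}D(y')|/\Lambda\to0.\tag{5.8}$$

Let $\mathcal G$ be the event on which $y$ and $y'$ are good and
$$Y(y),\,Y(y')\le K\Lambda,\qquad\mu_{\tau-1}(y),\,\mu_{\tau-1}(y')\le\sigma\Lambda .$$
Use (5.1), (5.3), (5.5) and Chebyshev's inequality in $z$. They show that the lower limit of the probability of $\mathcal G$ tends to $1$ as $K\to\infty$, uniformly in $\sigma>0$. It therefore suffices to bound the quantities in (5.7) and (5.8) by $C(K)\sqrt\sigma$ on $\mathcal G$, outside sets of measure $o(1)$, for each fixed $K$ and small $\sigma$.

For fixed $(\lambda,y,z)$, the point $y'$ is $\mathcal F_\tau$-measurable, so $M_j(y')$ is a martingale for $j\ge\tau$. Let $\gamma$ be the first $j\ge\tau$ such that
$$\sum_{i=\tau}^j\big(a_i(y)+a_i(y')\big)>\rho^{-3}\lambda.$$
This is a stopping time. By (5.2), $\gamma=\infty$ on $\mathcal G$ once $\rho\ge2$. For $j\ge\tau$,
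$$\mathbb E_\tau\big(|M_{j\wedge\gamma}(y)|-|M_\tau(y)|\big)+\mathbb E_\tau\big(|M_{j\wedge\gamma}(y')|-|M_\tau(y')|\big)\le\rho^{-3}\lambda,\tag{5.9}$$
and both terms are nonnegative.

*Proof of (5.7).* Suppose that $|\pi(y')|<1$, that is, $|M_\tau(y')|<\rho^{-3}\lambda$. By (5.9) and Doob's inequality, the event $\sup_{j\ge\tau}|M_{j\wedge\gamma}(y')|>\lambda$ has conditional probability at most $2\rho^{-3}$. Each $\lambda$ is attached to an interval of $\Lambda$'s of length less than $\rho^2\lambda$. So these events have total measure at most $2\rho^{-1}\sum_{\mathcal L}c(\lambda)=o(1)$.

Outside them, on $\mathcal G$, we have $\mathbb E_j|M_{j+1}(y')|\le2\lambda\le\sigma\Lambda$ for $j\ge\tau$ and large $\rho$. Hence $\mu(y')\le\sigma\Lambda$, and $|D(y')|^2\le\sigma K\Lambda^2$ by (4.1).

*Proof of (5.8).* Consider the $\mathbb R^{2N}$-valued martingale $V_j=(M_{j\wedge\gamma}(y),M_{j\wedge\gamma}(y'))$. We have $|V_j|\le|M_{j\wedge\gamma}(y)|+|M_{j\wedge\gamma}(y')|$ and $|V_\tau|\ge|M_\tau(y')|$. So (5.9) gives
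$$\mathbb E_\tau|V_j|-|V_\tau|\le|M_\tau(y)|+\lambda .$$
Note that $|M_\tau(y')|$ has cancelled.

Apply Lemma 8 with $2K$ and $\sigma$, integrate in $y$ and $z$, and sum over $\lambda\in\mathcal L$. By (5.4), the exceptional set has measure $o(1)$.

On $\mathcal G$, every index with $j<\tau$ or $v_j\le\sigma\Lambda$ satisfies $\mu_j(y),\mu_j(y')\le\sigma\Lambda$. These indices are controlled by (4.1), and the others by Lemma 8. Thus
$$(D(y),D(y'))=(v,v')\otimes g'+O(\sqrt{\sigma K}\,\Lambda)$$
for a unit vector $(v,v')\in\mathbb R^{2N}$ and some $g'\in H$ with $|g'|\le2K\Lambda$.

Let $t$ be the coordinate of $v$ that corresponds to $g$. Then $g=tg'+O(\sqrt{\sigma K}\Lambda)$ and $|g|>\Lambda/\sqrt N$, so $|t|\gtrsim1/K$ for small $\sigma$. Hence
$$D(y')=(v'/t)\otimes g+O(K^{3/2}\sqrt\sigma\,\Lambda),$$
which proves (5.8).

We draw two consequences. First, take $R=0$ in (5.7). Since $|D(y)|>\Lambda$, we get $|\pi(y)|=1$ with probability tending to $1$, and so
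$$\mathbf P\big(\operatorname{dev}(r)=\kappa'\text{ and }\operatorname{dev}\le\kappa'\text{ on }(0,r]\big)\to1.\tag{5.10}$$
Second, (5.8) holds for every $R$, and $L_y$ is a rank-one subspace. So Corollary 6(b) and (5.1) give
$$\operatorname{osc}(B(y,r))/\Lambda^p\to0\quad\text{in }\mathbf P\text{-probability}.\tag{5.11}$$

### Step 4. $D$ oscillates little at all smaller radii

Fix $K$ so that the probability in (5.1) is at most $1/4$. Let $\delta$ be the constant chosen in Step 5, which depends only on $m$ and $p$. Take $R$ and $\kappa$ from Corollary 6(b).

Suppose that $\mathcal M_qY(y)\le K\Lambda$ and that the event in (5.10) occurs. Let $s\le r$, and let $u$ attain the minimum in $\operatorname{dev}(s)$. Outside a proportion $\sqrt{\kappa'}+\mathcal M1_{\mathcal B}(y)$ of $B(y,s)$, the point $y'$ is good and $\pi(y')$ is within $\sqrt{\kappa'}$ of $\pm u$. By (5.6), $u(y')$ is then within $2\sqrt{\kappa'}+2/\rho$ of $\pm u$. Using (5.2) and $\min(1,t)\le t^q$, we obtain
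$$\operatorname{avg}_{B(y,s)}\min(1,|\Pi_uD|/\Lambda)\le\sqrt{\kappa'}+\mathcal M1_{\mathcal B}(y)+\rho^{-6}+\big(4K(\sqrt{\kappa'}+1/\rho)\big)^q .$$

Fix $\kappa'$ so that $\sqrt{\kappa'}+(4K\sqrt{\kappa'})^q<\kappa/2$. By (5.3), the right side is then at most $\kappa$ with probability tending to $1$. Corollary 6(b), with $L=u\otimes H$, now controls the oscillation at all radii up to $r/R$. For $r/R\le s\le r$ we have $\operatorname{osc}(B(y,s))\le R^m\operatorname{osc}(B(y,r))$, and (5.11) applies. Hence, with probability at least $3/4-o(1)$,
$$\operatorname{osc}(B(y,s))\le\delta\Lambda^p\qquad\text{for all }s\le r.\tag{5.12}$$

### Step 5. $D$ is not small at the critical radius

We use a version of the Fefferman–Stein sharp function argument. Let $\mathcal E$ be the event that some ball $B$ centred at $y$ satisfies
$$\operatorname{avg}_B|D|^p=\Lambda^p/2,\qquad \operatorname{osc}(B)\le\delta\Lambda^p.$$
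On such a ball, $\operatorname{avg}_B\big||D|^p-\Lambda^p/2\big|\le2\delta\Lambda^p$. For $\delta\le1/16$, Chebyshev's inequality gives
$$|B\cap\{|D|>\Lambda\}|\le4\delta|B|\le8\delta\,|B\cap\{|D|^p>\Lambda^p/4\}| .$$
For a fixed path and $\Lambda$, these balls have bounded radii, because $D\in L^1$. Apply Besicovitch's covering theorem, and then integrate over paths and $\Lambda$. This gives $\mathbf P(\mathcal E)\le C(m,p)\delta$. Choose $\delta$ so that this is at most $1/4$.

The average of $|D|^p$ over $B(y,s)$ is continuous in $s$, and tends to $|D(y)|^p>\Lambda^p$ as $s\to0$. So outside $\mathcal E$, (5.12) implies
$$\operatorname{avg}_{B(y,r)}|D|^p>\Lambda^p/2.\tag{5.13}$$
Thus (5.13) holds with probability at least $1/2-o(1)$.

### Step 6. The contradiction

For each sufficiently late member of the sequence, choose a triple that satisfies (5.13) and $\operatorname{dev}(r)=\kappa'$. By (5.3), (5.11), and (5.7) with $R=1$, we can choose these triples so that also
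$$\mathcal M1_{\mathcal B}(y)\to0,\qquad\frac{\operatorname{osc}(B(y,r))}{\Lambda^p}\to0,\qquad\operatorname{avg}_{B(y,r)}1_{|\pi|<1}\min(1,|D|/\Lambda)\to0 .$$

Then there is $c\in\mathcal H$ with $|c|\gtrsim\Lambda$ such that all but a proportion $o(1)$ of the points $y'\in B(y,r)$ are good and satisfy
$$D(y')=c+o(\Lambda),\qquad|\pi(y')|=1.$$
At these points, (5.2) gives $|\Pi_{u(y')}c|=o(|c|)$. So the vectors $u(y')$ agree with one another up to sign and an error $o(1)$. By (5.6), the same is true of the vectors $\pi(y')$. Hence $\operatorname{dev}(r)\to0$, which contradicts $\operatorname{dev}(r)=\kappa'$. This proves Theorem C. ∎

## 6. Proofs of Theorems A and B and Corollary D

The group $\{\pm1\}^2$ acts on points $\sigma=(\omega,\nu)$ by $\epsilon\sigma=(\epsilon_1\omega,\epsilon_2\nu)$.

**Proposition 9.** Let $\Sigma\subset S^{n-1}\times S^{m-1}$ be closed and let $\theta$ be smooth. Suppose that, for each $\sigma$, the vectors $\theta(\epsilon\sigma)$ with $\epsilon\sigma\in\Sigma$ are linearly independent. Then $\|f\|_{H^1}\lesssim\|T_\theta f\|_1$ for all nice $f$ whose frequency directions $(\xi/|\xi|,\eta/|\eta|)$ lie in $\Sigma$.

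*Proof.* There is a smooth row vector $\ell(\sigma)$ such that, whenever $\epsilon\sigma\in\Sigma$, the number $\ell(\sigma)\theta(\epsilon\sigma)$ equals $1$ if $\epsilon=(1,1)$ and $0$ otherwise. Locally this follows from independence and the closedness of $\Sigma$. The conditions are affine, so a partition of unity glues the local solutions. Put
$$J_l(\sigma)=\sum_\epsilon\epsilon_l\,\theta(\epsilon\sigma)\ell(\epsilon\sigma)\qquad(l=1,2).$$
These matrices have the parities required in Theorem C, and $J_l\theta=\theta$ on $\Sigma$. So Theorem C applies to $F=T_\theta f$. Finally $f=T_\ell F$, and $T_\ell$ is bounded on $H^1$. ∎

Taking $\Sigma=S^{n-1}\times S^{m-1}$ proves sufficiency in Theorem B.

We next use an elementary form of de Leeuw's restriction principle. Let $\chi\ge0$ be a Schwartz function on $\mathbb R^{d'}$ with compact spectrum and integral $1$. For $g\in L^1(\mathbb R^d)$, put $g_T(v,v')=g(v)T^{-d'}\chi(v'/T)$. For any Hilbert-valued Schwartz kernel $k$, continuity of translation in $L^1$ gives
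$$\lim_{T\to\infty}\|k*g_T\|_1=\Big\|\Big(\int k(\cdot,v')\,dv'\Big)*g\Big\|_1.\tag{6.1}$$
The symbol on the right is the restriction of $\hat k$ to $\mathbb R^d\times0$.

**Sufficiency in Theorem A.** We use the lifting of Müller, Ricci and Stein [MRS]. Let
$$\Sigma_0=\{(\omega,\nu)\in S^{n+m-1}\times S^{m-1}:\ \omega=(\xi,t\nu),\ t\ge0\}.$$
Conditions 1 and 2 are exactly the hypothesis of Proposition 9 for $\Sigma_0$, on the product $\mathbb R^{n+m}\times\mathbb R^m$. By compactness, the hypothesis also holds for some closed neighbourhood $\Sigma$ of $\Sigma_0$.

For nice $f$, put
$$f_T(x,y,v')=f(x,y+v')\,T^{-m}\chi(v'/T),\qquad\text{so that}\qquad\hat f_T(\zeta,\eta')=\hat f(\zeta)\hat\chi(T(\eta'-\eta)).$$
For large $T$ this function is nice, with frequency directions in $\Sigma$. Hence $\|f_T\|_{H^1}\lesssim\|T_\theta f_T\|_1$, where $T_\theta$ now denotes the product multiplier.

The spectra of the $f_T$ lie in a fixed compact set avoiding $\{\zeta=0\}\cup\{\eta'=0\}$. So both sides are $L^1$ norms of convolutions with fixed Schwartz kernels, the left one taking values in $L^2(dt\,ds/ts)$. Apply (6.1) in the coordinates $((x,y+v'),v')$. This restricts both symbols to $\eta'=\eta$, and gives $\|f\|_{H^1_F}\lesssim\|T_\theta f\|_1$.

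**Necessity in Theorems A and B.** The norm equivalence implies that
$$\|T_af\|_1\le C_a\|T_\theta f\|_1\tag{6.2}$$
for every smooth scalar $a$ and every nice $f$. By (6.1), this inequality passes to the restrictions of the symbols to subspaces. Let $\mathbf H$ be the Hilbert transform. On the line, $\|k_T\|_1\lesssim1$ and $\|\mathbf Hk_T\|_1\approx\log T$.

Consider first the four-vector condition at $\sigma=(\omega,\nu)$. Restrict to the frequency plane spanned by the directions $\omega$ and $\nu$. In the product case, the symbol equals $\theta(\epsilon\sigma)$ on the quadrant with signs $\epsilon$. In the flag case, with $\omega=(\xi,0)$, we reach the same symbol by replacing the coordinates $(s,t)$ with $(s,\delta t)$ and letting $\delta\to0$. Dilation preserves the constant in (6.2), and the symbols converge smoothly on compact sets off the axes.

Suppose that $\sum_\epsilon c_\epsilon\theta(\epsilon\sigma)=0$ with $c\ne0$. Define $g$ by $\hat g=\epsilon_1\epsilon_2c_\epsilon\,\hat k_T\otimes\hat k_T$ on the quadrant $\epsilon$. Then $T_\theta g$ is a fixed linear combination of $k_T\otimes k_T$, $\mathbf Hk_T\otimes k_T$ and $k_T\otimes\mathbf Hk_T$. So $\|T_\theta g\|_1\lesssim\log T$.

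Choose $a$ with $a(\epsilon\sigma)=\bar c_\epsilon$. Then $T_ag$ also contains $\mathbf Hk_T\otimes\mathbf Hk_T$, with a nonzero coefficient. So $\|T_ag\|_1\gtrsim\log^2T$, which contradicts (6.2).

For condition 1, restrict to the line through $\omega$. Suppose that $c_+\theta(\sigma)+c_-\theta(-\sigma)=0$ with $c\ne0$. Take $\hat g=\pm c_\pm\hat k_T$ on the two half-lines, and $a(\pm\sigma)=\bar c_\pm$. Then $\|T_\theta g\|_1\lesssim1$, while $\|T_ag\|_1\gtrsim\log T$. This again contradicts (6.2). ∎

**Proof of Corollary D.** (a) Up to a constant, $R_{j,k}$ has symbol $\omega_j\nu_k$, where $\omega_0=\nu_0=1$. Each symbol transforms by a character of $\{\pm1\}^2$. Condition 2 therefore says that each of the four characters is carried by a symbol that does not vanish at the given point.

At $\omega=(e_j,0)$ and $\nu=e_k$, the only nonzero symbols have indices $(0,0)$, $(j,0)$, $(0,k)$ and $(j,k)$. So all the listed operators are needed. Conversely, they satisfy condition 2, and the symbols $1,\nu_1,\dots,\nu_m$ already give condition 1.

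(b) Let $\theta$ be the full Riesz symbol and let $B$ be a complex matrix with $N$ rows. The system $B\theta$ fails only if $B$ annihilates a nonzero vector in one of the spans occurring in conditions 1 and 2. The lines in these spans are parametrised by manifolds of real dimensions $(n+m-1)+2$ and $(n+m-2)+6$. Annihilating a given line has real codimension $2N$. So the bad matrices form a null set when $2N>n+m+4$.

(c) The BMO spaces are the duals of the Hardy spaces [CF, HL]. A bounded operator between Banach spaces is bounded below if and only if its transpose is onto. The proof of necessity above used only the lower bound. ∎

## 7. Proof of Theorem E

The argument is a direct form of the stability principle of Šneĭberg and of Kalton and Mitrea. Write $\mathsf H^r$ for either scale of Hardy spaces, with $\mathsf H^2=L^2$.

We use the standard discrete Calderón formula; for the flag case see [HL, Theorems 1.8 and 1.9, and Section 5]. It expands $f=\sum_Rc_R(f)\psi_R$ in $L^2$ over an indexed family of dyadic rectangles. With $\mathcal Cf=(c_R(f)1_R)_R$, an $\ell^2$-valued function, one has for $0<r\le2$
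$$\|\mathcal Cf\|_r\approx\|f\|_{\mathsf H^r},\qquad\Big\|\sum_Rc_R\psi_R\Big\|_{\mathsf H^r}\lesssim\|(c_R1_R)_R\|_r .$$

Let $2/3\le p<1$ and normalise so that $\|\mathcal Cf\|_p=1$. The constants below do not depend on $p$. Following Chang and Fefferman, put $\Omega_l=\{|\mathcal Cf|>2^l\}$ and write $f=\sum_l2^lf_l$, where $2^lf_l$ collects the rectangles with
$$|R\cap\Omega_l|>|R|/2\ge|R\cap\Omega_{l+1}|.$$
By the strong maximal theorem, the union of these rectangles has measure $\lesssim|\Omega_l|$. Integrating $|\mathcal Cf|^2$ over this union minus $\Omega_{l+1}$ gives $\sum|c_R|^2|R|\lesssim4^l|\Omega_l|$. Hence $\|f_l\|_{\mathsf H^r}^r\lesssim|\Omega_l|$ for $r=1/2,1,2$.

Define
$$g=\sum_l2^{lp}f_l\in\mathsf H^1,\qquad u_l=|T_\theta f_l|+|\mathcal Cf_l|,\qquad W=\sum_l2^{lp}(u_l^{1/2}+u_l^2).$$
Then $\int W\lesssim1$. Where $W>0$, the numbers $t_l=2^{lp}/W$ satisfy $u_l\le\min(t_l^{-2},t_l^{-1/2})$. So for $U=T_\theta$ and for $U=\mathcal C$, we have $|Uf|\lesssim W^{1/p}$ and
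$$\Big|\frac{Uf}{W^{1/p}}-\frac{Ug}W\Big|\le\sum_l|t_l^{1/p}-t_l|\min(t_l^{-2},t_l^{-1/2})\lesssim1-p .$$
Integrating against $W$, and using Hölder's inequality for the second estimate, we obtain
$$\|T_\theta g\|_1\lesssim\|T_\theta f\|_p^p+(1-p),\qquad1=\|\mathcal Cf\|_p^p\lesssim\|\mathcal Cg\|_1^p+(1-p)^p .$$

By Theorem A or B, $\|\mathcal Cg\|_1\lesssim\|T_\theta g\|_1$. For $p$ close to $1$, these three inequalities force $\|T_\theta f\|_p\gtrsim1$. The reverse inequality is the known boundedness of $T_\theta$. ∎
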